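\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\GL}{\operatorname{GL}}

\title[The square grid is not optimal]{The square grid is not optimal for the Szemer\'edi--Trotter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Szemer\'edi--Trotter theorem bounds the number of incidences between $n$ points and $m$ lines in the real plane by $O((nm)^{2/3}+n+m)$. Erd\H{o}s's square grid attains the main term with leading constant $c_0=(81/4\pi^2)^{1/3}=1.27069\ldots$, and several other constructions are known to give exactly the same constant. We prove that $c_0$ is not the true constant. Throughout the range in which the main term dominates, the lattice points of a suitable trapezoid give a constant larger than $1.2708$.

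We also identify the optimal constant for convex sets of lattice points, in terms of a one-dimensional variational problem involving Euler's totient function. For rectangular grids, the optimal constant is the cube root of a rational number, and it too exceeds $c_0$. The excess can be traced to the nontrivial zeros of the Riemann zeta function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorems}

Let $I(n,m)$ be the largest possible number of incidences between $n$ points and $m$ lines in $\R^2$. Szemer\'edi and Trotter \cite{ST} proved that
\[
        I(n,m)=O\bigl((nm)^{2/3}+n+m\bigr).
\]
The first term dominates the other two exactly when
\begin{equation}\label{eq:range}
        n^2/m\longrightarrow\infty
        \qquad\text{and}\qquad
        m^2/n\longrightarrow\infty .
\end{equation}
Finding the correct constant in front of this term is a long-standing problem; see \cite[\S7.1]{BMP} for background.

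The good upper bounds come from Sz\'ekely's crossing-number proof \cite{Szekely}. Pach and T\'oth \cite{PT} obtained the constant $2.57$ in this way and Ackerman \cite{Ackerman} obtained $2.44$. The crossing lemma of B\"ungener and Kaufmann \cite{BK} lowers this a little further. Lewko's recent algebraic proof \cite{Lewko} gives the constant $3$ over every field of characteristic zero \cite{Yu}.

The classical lower bound, due to Erd\H{o}s, takes a $\sqrt n\times\sqrt n$ grid together with its $m$ richest lines. Its leading constant is
\[
        c_0:=3\left(\frac{3}{4\pi^2}\right)^{1/3}=1.27069\ldots .
\]
This computation goes back to Pach and T\'oth \cite{PT}, and a complete, corrected analysis was given by Balko, Sheffer, and Tang \cite{BST}. They found the same constant for the unbalanced grids of Sheffer and Silier \cite{SS}. They also raised the constant for Elekes's construction \cite{Elekes} from Apfelbaum's value $1$ \cite{Apfelbaum} to $c_0$. Further configurations with the right order of magnitude have been found by Guth and Silier \cite{GS}, Currier \cite{Currier}, and Solymosi and Tidor \cite{SoT}. To our knowledge, no construction has been shown to give a constant larger than $c_0$.

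These coincidences raise the question of whether the square grid is asymptotically optimal, that is, whether $I(n,m)\sim c_0(nm)^{2/3}$ in the range \eqref{eq:range}. We show that this fails in every part of the range.

\begin{theorem}[The square grid is not optimal]\label{thm:main}
In the range \eqref{eq:range},
\[
        \liminf\frac{I(n,m)}{(nm)^{2/3}}>1.2708>c_0 .
\]
\end{theorem}

The numerical gain is small, and we do not determine the true constant or improve the upper bound for general point sets. We can, however, identify the constant within a natural class which contains all rectangular grids.

A \emph{convex lattice set} is a nonempty set of the form $C\cap\Z^2$, where $C\subset\R^2$ is compact and convex. Its \emph{lattice width} is the least value of $\max f-\min f$ on the set, taken over nonzero linear forms $f$ with integer coefficients. For a finite nonempty set $P\subset\R^2$, let $I_m(P)$ be the largest number of incidences between $P$ and $m$ lines. Let $I_{\conv}(n,m)$ be the maximum of $I_m(P)$ over convex lattice sets with at most $n$ points.

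A \emph{profile of length $\ell$} is a function $w:\R\to\R_{\ge0}$ of integral $1$ which is continuous and concave on a closed interval of length $\ell$ and is zero elsewhere. With $\varphi$ denoting Euler's function, put
\[
        g_w(t):=\int_\R w(x)w(x+t)\,dx,
        \qquad
        A(w):=\sum_{q\ge1}\frac{\varphi(q)}{q}\,g_w(q).
\]

\begin{theorem}[Convex lattice sets]\label{thm:convex}
The functional $A$ attains a maximum $A_*$ on the set of profiles, and $A_*>0.30405>3/\pi^2$. In the range \eqref{eq:range}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I_{\conv}(n,m)=\bigl(3(A_*/4)^{1/3}+o(1)\bigr)(nm)^{2/3}$.
\item If $P$ is a convex lattice set with $n$ points and lattice width $W$, and $W/(n^2/m)^{1/3}\to\infty$, then $I_m(P)=(c_0+o(1))(nm)^{2/3}$.
\end{enumerate}
\end{theorem}

Part (ii) explains why $c_0$ has appeared so often. The quantity $(n^2/m)^{1/3}$ is the order of magnitude of the number of points on a typical line of the configuration. Once a convex lattice set is much wider than this, its shape has no effect on the constant.

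For rectangular grids $\{1,\dots,a\}\times\{1,\dots,b\}$ the answer is more explicit. Let $I_{\rect}(n,m)$ be the maximum of $I_m(P)$ over such grids with $ab\le n$, and write
\[
        S(x):=\sum_{1\le q\le x}\frac{\varphi(q)}q,
        \qquad
        \Phi(x):=\sum_{1\le q\le x}\varphi(q).
\]

\begin{theorem}[Rectangular grids]\label{thm:rect}
In the range \eqref{eq:range}, we have $I_{\rect}(n,m)=(c_{\rect}+o(1))(nm)^{2/3}$, where
\[
        c_{\rect}^3=\max_{Q\in\Z_{\ge1}}\frac{27\,S(Q)^2}{16\,\Phi(Q)} .
\]
The maximum is attained, so $c_{\rect}^3$ is rational. Moreover, $c_{\rect}>c_0$.
\end{theorem}

\subsection{Overview of the proofs}

We work with the \emph{excess} $D_P(j)$, the sum of $r-j$ over all lines containing $r>j$ points of $P$. The numbers $I_m(P)$ are recovered from it by a Legendre transform. For a convex lattice set, $D_P(j)$ is exactly the number of pairs of points whose difference is $j$ times a primitive vector. This device is standard in the enumeration of lines in square grids; see, for example, \cite{HM}.

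We count these pairs column by column. The outcome is
\[
        D_P(j)\approx A(w)\,\frac{|P|^2}{j^2},
\]
where $w$ records the heights of the columns and the horizontal unit of length is $j$. The $q$th term of $A(w)$ accounts for the lines whose slope has denominator $q$.

For a long profile, many denominators contribute, and $\varphi(q)/q$ may be replaced by its mean value $6/\pi^2$. This gives $A(w)\approx3/\pi^2$, and hence the constant $c_0$. We instead keep the profile fixed, so that the denominators remain bounded, as they do in Elekes's construction. The error made in replacing $\varphi(q)/q$ by its mean is then part of the leading constant, and for a suitable profile this error is positive.

\subsection{Structure of the paper}

Section~\ref{sec:excess} relates incidences to the excess, and Section~\ref{sec:profiles} collects the properties of profiles that we need. Section~\ref{sec:count} estimates the excess of a convex lattice set. Section~\ref{sec:construction} turns a profile into a configuration, and Section~\ref{sec:explicit} evaluates one profile to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:convex} and~\ref{thm:rect} are proved in Section~\ref{sec:completion}. Section~\ref{sec:zeta} gives a second proof that $c_0$ is not optimal, in which the numerical calculation is replaced by the existence of a nontrivial zero of $\zeta$.

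We write $x_+=\max(x,0)$. Implied constants are absolute unless indicated by a subscript.

\section{Rich lines and the excess function}\label{sec:excess}

Throughout this section, $P\subset\R^2$ is finite and nonempty.

\begin{definition}
For real $j\ge1$, the \emph{excess} of $P$ at level $j$ is
\[
        D_P(j):=\sum_{\lambda}\bigl(|P\cap\lambda|-j\bigr)_+,
\]
where $\lambda$ ranges over all lines in $\R^2$.
\end{definition}

Only finitely many terms are nonzero, and $D_P$ is nonincreasing.

\begin{lemma}\label{lem:legendre}
For every $m\ge1$,
\[
        I_m(P)=\min_{j\ge1}\bigl(D_P(j)+jm\bigr).
\]
\end{lemma}

\begin{proof}
A line with $r$ points of $P$ satisfies $r\le(r-j)_++j$. Summing over any $m$ lines gives $I_m(P)\le D_P(j)+jm$.

Conversely, choose $m$ richest lines, and let $j$ be the number of points on the poorest of them. We have $j\ge1$ because infinitely many lines meet $P$. Every line with more than $j$ points has been chosen, so the chosen lines have exactly $D_P(j)+jm$ incidences.
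\end{proof}

We will use this identity in the following asymptotic form.

\begin{lemma}\label{lem:limit}
Let $G:(0,\infty)\to\R_{\ge0}$ be continuous, with $G(t)\to\infty$ as $t\to0$, and let $B>0$. Consider a sequence of sets $P$, positive integers $m$, and positive reals $k,M$ such that
\[
        k\to\infty,\qquad
        \frac{km}{M}\to B,\qquad
        \frac{D_P(tk)}{M}\to G(t)\quad\text{for each }t>0.
\]
Then
\[
        \frac{I_m(P)}{M}\longrightarrow\min_{t>0}\bigl(G(t)+Bt\bigr).
\]
\end{lemma}

\begin{proof}
Call the minimum $\mu$. Choose $\varepsilon\in(0,1)$ so small that $[\varepsilon,1/\varepsilon]$ contains a minimizer and that both $G(\varepsilon)$ and $B/\varepsilon$ exceed $\mu+1$. By monotonicity of $D_P$, we eventually have
\[
        D_P(j)+jm>(\mu+1)M
\]
whenever $1\le j\le\varepsilon k$ or $j\ge k/\varepsilon$. On $[\varepsilon,1/\varepsilon]$, the monotone functions $t\mapsto D_P(tk)/M$ converge pointwise to a continuous function, and hence uniformly. The assertion now follows from Lemma~\ref{lem:legendre}.
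\end{proof}

Let $V$ consist of $(0,1)$ and the vectors $(q,p)\in\Z^2$ with $q\ge1$ and $\gcd(p,q)=1$. Thus $V$ contains one primitive vector in each rational direction.

\begin{lemma}\label{lem:segments}
If $P$ is a convex lattice set and $j$ is a positive integer, then
\[
        D_P(j)=\#\{(z,v)\in P\times V: z+jv\in P\}.
\]
\end{lemma}

\begin{proof}
A line containing $r\ge2$ points of $P$ is parallel to a unique $v\in V$. By convexity, these points have the form $z_0,z_0+v,\dots,z_0+(r-1)v$. The line therefore accounts for exactly $(r-j)_+$ of the pairs $(z,v)$.
\end{proof}

\section{Profiles}\label{sec:profiles}

Let $w$ be a profile of length $\ell$. The region under its graph contains a triangle of base $\ell$ and height $\max w$, so $\max w\le2/\ell$. The function $g_w$ is even and continuous, has integral $1$, and vanishes for $|t|\ge\ell$. In particular, $A(w)=0$ if $\ell\le1$.

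A convolution of log-concave functions is log-concave \cite{Prekopa}. Hence $g_w$ is log-concave and, being even, it is nonincreasing on $[0,\infty)$.

\begin{lemma}[Long profiles]\label{lem:long}
If $w$ has length $\ell\ge1$, then
\[
        A(w)=\frac3{\pi^2}+O\!\left(\frac{\log(2+\ell)}{\ell}\right).
\]
Consequently, $A$ is bounded on the set of all profiles.
\end{lemma}

\begin{proof}
The identity $\varphi(q)/q=\sum_{d\mid q}\mu(d)/d$, where $\mu$ is the M\"obius function, gives
\begin{equation}\label{eq:S}
        S(x)=\sum_{d\le x}\frac{\mu(d)}d\Bigl\lfloor\frac xd\Bigr\rfloor
        =\frac{6x}{\pi^2}+O(\log(2+x))
        \qquad(x\ge0).
\end{equation}
Let $\nu$ be the positive measure $-dg_w$ on $[0,\ell]$. Its total mass is $g_w(0)\le\max w\le2/\ell$, and
\[
        A(w)=\int S(x)\,d\nu(x),
        \qquad
        \int x\,d\nu(x)=\int_0^\infty g_w(t)\,dt=\frac12 .
\]
Substituting \eqref{eq:S} proves the estimate.
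\end{proof}

For $t>0$, let $w_t(x):=t\,w(tx)$. This is a profile of length $\ell/t$, and $g_{w_t}(u)=t\,g_w(tu)$. Define
\begin{equation}\label{eq:G}
        G_w(t):=\frac{A(w_t)}{t^2}=\sum_{q\ge1}\varphi(q)\,\frac{g_w(qt)}{qt}.
\end{equation}

\begin{lemma}\label{lem:G}
The function $G_w$ is continuous and convex on $(0,\infty)$. It vanishes for $t\ge\ell$ and tends to infinity as $t\to0$.
\end{lemma}

\begin{proof}
Let $K$ be the convex region under the graph of $w$. The line $y=\sigma x+b$ meets $K$ in a segment, possibly empty. Let $r(\sigma,b)$ be the length of the projection of this segment to the $x$-axis.

For $t>0$, the number $g_w(t)$ is the volume of the set of triples $(x,y,y')$ with $(x,y)\in K$ and $(x+t,y')\in K$. The substitution $y=\sigma x+b$, $y'=\sigma(x+t)+b$ has Jacobian of absolute value $t$. Therefore
\[
        \frac{g_w(t)}t=\iint\bigl(r(\sigma,b)-t\bigr)_+\,d\sigma\,db,
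\]
which is convex in $t$. The sum \eqref{eq:G} is locally finite, so $G_w$ is continuous and convex. Every term vanishes for $t\ge\ell$. Finally, $A(w_t)\to3/\pi^2$ as $t\to0$ by Lemma~\ref{lem:long}, so $G_w(t)\to\infty$.
\end{proof}

\section{The excess of a convex lattice set}\label{sec:count}

Let $C\subset\R^2$ be a compact convex set of area $a>0$, and let $W$ be the length of its projection to the $x$-axis. We call $C$ \emph{upright} if $a\ge W^2/4$.

Let $h(x)$ be the length of the vertical section of $C$ over $x$. For $j>0$, the function
\[
        w_{C,j}(x):=\frac ja\,h(jx)
\]
is a profile of length $W/j$.

\begin{proposition}\label{prop:count}
Let $n,j$ be positive integers with $j\to\infty$ and $n/j^2\to\infty$. Uniformly over upright sets $C$ for which $P=C\cap\Z^2$ satisfies $1\le|P|\le n$, we have
\[
        D_P(j)=A(w_{C,j})\,\frac{|P|^2}{j^2}+o\!\left(\frac{n^2}{j^2}\right).
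\]
Moreover, every upright set with $W\ge1$ satisfies $|C\cap\Z^2|=a\,(1+O(1/W))$.
\end{proposition}

\begin{proof}
We use twice the fact that, for a nonnegative unimodal function $f$ with compact support, $\sum_{x\in\Z}f(x)$ and $\int f$ differ by $O(\sup f)$.

Suppose that $W\ge1$. For $x\in\Z$, let $H_x$ be the number of lattice points of $C$ with first coordinate $x$. Then $|H_x-h(x)|\le1$ and $\max h\le2a/W$. Since $W\le4a/W$, we obtain
\[
        |C\cap\Z^2|=\sum_xH_x=a+O(a/W+W)=a+O(a/W).
\]
This proves the last assertion.

We now count the pairs $(z,v)$ of Lemma~\ref{lem:segments}. The vector $v=(0,1)$ contributes at most $n=o(n^2/j^2)$. For $q\ge1$, let $N_q$ be the contribution of all vectors $(q,p)\in V$. Clearly $N_q=0$ when $q>W/j$. If $W<j$, then every $N_q$ vanishes, as does $A(w_{C,j})$, and we are done. We may therefore assume that $W\ge j$. Then $a=(1+o(1))|P|$, and eventually $a\le2n$ and $W\le3\sqrt n$.

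By M\"obius inversion, an interval of length $u$ contains $u\varphi(q)/q+O(\tau(q))$ integers coprime to $q$, where $\tau$ is the divisor function. Given $z=(x,y)\in P$, the condition $z+j(q,p)\in C$ says that $p$ lies in an interval of length $h(x+jq)/j$. Hence
\[
        N_q=\frac{\varphi(q)}{qj}\sum_{x\in\Z}H_x\,h(x+jq)+O(\tau(q)\,n).
\]

Replacing $H_x$ by $h(x)$ changes the sum by $O(a)$, and $a\le4a^2/W^2$. The function $h(x)h(x+jq)$ is log-concave, hence unimodal, and it is bounded by $4a^2/W^2$. Thus
\[
\begin{aligned}
        \sum_{x\in\Z}H_x\,h(x+jq)
        &=\int h(x)h(x+jq)\,dx+O\!\left(\frac{a^2}{W^2}\right)\\
        &=\frac{a^2}{j}\,g_{w_{C,j}}(q)+O\!\left(\frac{a^2}{W^2}\right).
\end{aligned}
\]
Sum over $q\le W/j$, using $\sum_{q\le u}\tau(q)=O(u\log(2+u))$. This gives
\[
        \sum_{q\ge1}N_q
        =A(w_{C,j})\,\frac{a^2}{j^2}
        +O\!\left(\frac{a^2}{j^2W}\right)
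        +O\!\left(n\,\frac Wj\log\Bigl(2+\frac Wj\Bigr)\right).
\]

The first error is $o(n^2/j^2)$ because $W\ge j\to\infty$. For the second, put $R=\sqrt n/j$, so that $R\to\infty$ and $W/j\le3R$. That error is $O(nR\log(2+R))$, whereas $n^2/j^2=nR^2$. Finally, $A$ is bounded by Lemma~\ref{lem:long}, so we may replace $a$ by $|P|$ in the main term.
\end{proof}

\section{From a profile to a configuration}\label{sec:construction}

\begin{proposition}\label{prop:construction}
Let $w$ be a profile with $A(w)>0$. In the range \eqref{eq:range}, there are convex lattice sets $P$ with $|P|\le n$ and
\[
        I_m(P)\ge\Bigl(3\bigl(A(w)/4\bigr)^{1/3}-o(1)\Bigr)(nm)^{2/3}.
\]
If $w$ is constant on its support, then $P$ may be taken to be a rectangular grid.
\end{proposition}

\begin{proof}
Translate $w$ so that its support is $[0,\ell]$. By Lemma~\ref{lem:G}, the graph of $G_w$ has a supporting line at $t=1$. Denote its slope by $-B$, so that
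\begin{equation}\label{eq:support}
        \min_{t>0}\bigl(G_w(t)+Bt\bigr)=A(w)+B .
\end{equation}
We have $B>0$, because $G_w(1)=A(w)>0$ and $G_w$ vanishes for large $t$.

Put
\[
        k:=\left(\frac{Bn^2}{m}\right)^{1/3},
        \qquad
        M:=\frac{n^2}{k^2}=\frac{(nm)^{2/3}}{B^{2/3}},
        \qquad
        Y:=\bigl(1-k^{-1/2}\bigr)\frac nk .
\]
Then $km/M=B$, and \eqref{eq:range} says precisely that $k\to\infty$ and $n/k^2\to\infty$. Define
\[
        C:=\{(x,y):0\le x\le\ell k,\ \ 0\le y\le Y\,w(x/k)\},
        \qquad
        P:=C\cap\Z^2 .
\]
If $w$ is constant on its support, then $P$ is a translate of a rectangular grid.

The set $C$ has area $kY\sim n$ and horizontal extent $\ell k$, so it is eventually upright. By Proposition~\ref{prop:count},
\[
        |P|=\bigl(1-k^{-1/2}\bigr)\bigl(1+O_w(k^{-1})\bigr)n .
\]
Thus $|P|\sim n$, and eventually $|P|\le n$.

Fix $t>0$, and let $j$ be $\lfloor tk\rfloor$ or $\lceil tk\rceil$. Since $w_{C,j}=w_{j/k}$, Proposition~\ref{prop:count} and the continuity of $G_w$ give
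\[
        \frac{D_P(j)}M=G_w(j/k)+o(1)\longrightarrow G_w(t).
\]
By monotonicity, $D_P(tk)/M\to G_w(t)$ as well. Lemma~\ref{lem:limit} and \eqref{eq:support} now yield
\[
        \frac{I_m(P)}{(nm)^{2/3}}
        \longrightarrow\frac{A(w)+B}{B^{2/3}}
        \ge3\left(\frac{A(w)}4\right)^{1/3}.
\]
The last step is the inequality of arithmetic and geometric means for the three numbers $A(w)$, $B/2$, $B/2$.
\end{proof}

Since $3(A/4)^{1/3}=c_0$ when $A=3/\pi^2$, it remains to find a profile with $A(w)>3/\pi^2$.

\section{An explicit profile}\label{sec:explicit}

\subsection{Two totient sums}

\begin{lemma}\label{lem:sums}
We have $\Phi(34)=360$ and $S(34)>20.92227$.
\end{lemma}

\begin{proof}
The values of $\varphi$ are as follows.
\[
\begin{array}{c|l|r}
q&\varphi(q)&\text{sum}\\ \hline
1,\dots,10&1,\,1,\,2,\,2,\,4,\,2,\,6,\,4,\,6,\,4&32\\
11,\dots,20&10,\,4,\,12,\,6,\,8,\,8,\,16,\,6,\,18,\,8&96\\
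21,\dots,30&12,\,10,\,22,\,8,\,20,\,12,\,18,\,12,\,28,\,8&150\\
31,\dots,34&30,\,16,\,20,\,16&82
\end{array}
\]
This gives $\Phi(34)=360$.

Group the integers $q\le34$ with no prime factor above $5$ as
\[
\{1\},\ \{2,4,8,16,32\},\ \{3,9,27\},\ \{5,25\},\ \{6,12,18,24\},\ \{10,20\},\ \{15,30\}.
\]
Their contribution to $S(34)$ is
\[
        1+\frac52+2+\frac85+\frac43+\frac45+\frac45=\frac{301}{30}.
\]
Grouping the remaining integers by their largest prime factor, we find
\[
        S(34)=\frac{301}{30}+\frac{16}7+\frac{65}{33}+\frac{18}{13}+\frac{24}{17}
        +\frac{18}{19}+\frac{22}{23}+\frac{28}{29}+\frac{30}{31}
        =20.922274\ldots .\qedhere
\]
\end{proof}

\subsection{The trapezoid}

Let $u_L$ be the uniform probability density on $[0,L]$. Then
\begin{equation}\label{eq:tent}
        g_{u_L}(t)=\frac{(L-|t|)_+}{L^2}
        =\frac{(t+L)_+-2t_++(t-L)_+}{L^2}.
\end{equation}

\begin{proposition}\label{prop:trapezoid}
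Let $L=69/2$. The convolution $w=u_L*u_2$ is a profile, and $A(w)>0.30405$.
\end{proposition}

\begin{proof}
The region under the graph of $w$ is the trapezoid with vertices
\[
        (0,0),\qquad(2,1/L),\qquad(L,1/L),\qquad(L+2,0),
\]
so $w$ is a profile. We have $g_w=g_{u_L}*g_{u_2}$. Direct integration shows that the convolution of $t_+$ with $g_{u_2}$ is
\[
        t_++\frac{(2-|t|)_+^3}{24}.
\]
By \eqref{eq:tent}, it follows that for $t\ge0$,
\[
        L^2g_w(t)=(L-t)_++\frac{(2-|t-L|)_+^3-2\,(2-t)_+^3}{24}.
\]
Among positive integers, the second summand is nonzero only at $t=1,33,34,35,36$. Hence
\[
        L^2A(w)=L\,S(34)-\Phi(34)
        +\frac1{24}\left(-2+\frac18\cdot\frac{20}{33}+\frac{27}8\cdot\frac8{17}
        +\frac{27}8\cdot\frac{24}{35}+\frac18\cdot\frac13\right).
\]

Lemma~\ref{lem:sums} gives $L\,S(34)-\Phi(34)>361.818$. The expression in parentheses equals $2.0199\ldots$, so the last term exceeds $0.084$. Therefore
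\[
        A(w)>\frac{361.902}{1190.25}>0.30405 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding points cannot decrease the number of incidences. By Propositions~\ref{prop:construction} and~\ref{prop:trapezoid}, the cube of the lower limit in the theorem is therefore at least
\[
        \frac{27}4\cdot0.30405>2.0523 .
\]
On the other hand,
\[
        1.2708^3=2.05225\ldots,
        \qquad
        c_0^3=\frac{81}{4\pi^2}=2.05175\ldots .\qedhere
\]
\end{proof}

\section{The optimal constants for convex sets and for grids}\label{sec:completion}

\subsection{Convex lattice sets}

We use the theorem of Fejes T\'oth and Makai \cite{FM} that a planar convex body of lattice width $W$ has area at least $3W^2/8$. Let $P$ be a non-collinear convex lattice set. Its lattice width is attained by a primitive linear form, and after applying an element of $\GL_2(\Z)$ we may take this form to be $x$. The convex hull $C$ of $P$ is then upright, and $P=C\cap\Z^2$. This change of coordinates does not affect $D_P$ or $I_m(P)$.

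\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $A_*$ be the supremum of $A$. It is finite by Lemma~\ref{lem:long}, and Proposition~\ref{prop:trapezoid} gives
\[
        A_*>0.30405>\frac3{\pi^2}=0.303963\ldots .
\]

Take a maximizing sequence of profiles, supported on intervals $[0,\ell_i]$ with $\ell_i\ge1$. The lengths $\ell_i$ are bounded, by Lemma~\ref{lem:long}, so we may assume that they converge to some $\ell$. The profiles are unimodal and bounded by $2$. By Helly's selection theorem, a subsequence converges pointwise. The limit is concave on $(0,\ell)$, vanishes outside $[0,\ell]$, and has integral $1$. After redefining it at the two endpoints, we obtain a profile $w$. Dominated convergence gives $A(w)=A_*$.

The lower bound in (i) is Proposition~\ref{prop:construction}. For the upper bound, let $P$ be a convex lattice set with $|P|\le n$. If $P$ is collinear, then $I_m(P)\le n+m=o((nm)^{2/3})$. Otherwise, make its convex hull upright and put
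\[
        j:=\bigl\lceil(2A_*n^2/m)^{1/3}\bigr\rceil .
\]
By \eqref{eq:range}, we have $j\to\infty$ and $n/j^2\to\infty$. Lemma~\ref{lem:legendre} and Proposition~\ref{prop:count} give
\begin{equation}\label{eq:upper}
        I_m(P)\le(A_*+o(1))\frac{n^2}{j^2}+jm
        =\Bigl(3(A_*/4)^{1/3}+o(1)\Bigr)(nm)^{2/3}.
\end{equation}

For (ii), put $k=(n^2/m)^{1/3}$ and $M=n^2/k^2=km=(nm)^{2/3}$. A collinear lattice set has lattice width zero, so $P$ is eventually non-collinear. We again choose coordinates in which its convex hull $C$ is upright and has horizontal extent $W$.

Fix $t>0$ and let $j$ be $\lfloor tk\rfloor$ or $\lceil tk\rceil$. The length $W/j$ of $w_{C,j}$ tends to infinity. Proposition~\ref{prop:count}, Lemma~\ref{lem:long}, and monotonicity of $D_P$ show that $D_P(tk)/M\to3/(\pi^2t^2)$. By Lemma~\ref{lem:limit},
\[
        \frac{I_m(P)}{(nm)^{2/3}}
        \longrightarrow\min_{t>0}\left(\frac3{\pi^2t^2}+t\right)=c_0 .\qedhere
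\]
\end{proof}

\subsection{Rectangular grids}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $A_{\rect}:=\sup_{L>0}A(u_L)$. The convex hull of a non-collinear grid is upright when its shorter side is horizontal, and all of its profiles $w_{C,j}$ are uniform densities. Thus the proof of \eqref{eq:upper} applies with $A_{\rect}$ in place of $A_*$. Proposition~\ref{prop:construction} supplies the matching lower bound, so
\[
        I_{\rect}(n,m)=\Bigl(3(A_{\rect}/4)^{1/3}+o(1)\Bigr)(nm)^{2/3}.
\]

For $L\le1$ we have $A(u_L)=0$. For $L\ge1$, equation \eqref{eq:tent} gives
\[
        A(u_L)=\frac1{L^2}\sum_{q\ge1}\frac{\varphi(q)}q(L-q)_+
        =\max_{Q\ge1}\frac{L\,S(Q)-\Phi(Q)}{L^2}.
\]
For fixed $Q$, the last fraction is largest at $L=2\Phi(Q)/S(Q)\ge2$. Hence
\[
        A_{\rect}=\sup_{Q\ge1}\frac{S(Q)^2}{4\,\Phi(Q)} .
\]

By \eqref{eq:S} and partial summation, $\Phi(Q)\sim3Q^2/\pi^2$. The terms of this supremum therefore tend to $3/\pi^2$. By Lemma~\ref{lem:sums}, the term with $Q=34$ exceeds
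\[
        \frac{20.92227^2}{1440}>0.30398>\frac3{\pi^2}.
\]
It follows that the supremum is attained and that $c_{\rect}>c_0$.
\end{proof}

\section{Complement on the zeros of the zeta function}\label{sec:zeta}

The calculation in Section~\ref{sec:explicit} is one instance of an oscillation which must occur infinitely often. The proof is an application of Landau's classical method for arithmetic error terms; see \cite[Chapter~15]{MV}.

\begin{proposition}\label{prop:oscillation}
The difference $A(u_L)-3/\pi^2$ is positive for arbitrarily large $L$, and it is also negative for arbitrarily large $L$.
\end{proposition}

\begin{proof}
Put $E(L):=L^2\bigl(A(u_L)-3/\pi^2\bigr)$, which is continuous and $O(L^2)$. For $\operatorname{Re}s>1$, we have
\[
        \int_q^\infty(L-q)L^{-s-2}\,dL=\frac{q^{-s}}{s(s+1)},
        \qquad
        \sum_{q\ge1}\frac{\varphi(q)}{q^{s+1}}=\frac{\zeta(s)}{\zeta(s+1)}.
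\]
Consequently,
\begin{equation}\label{eq:mellin}
        \int_1^\infty E(L)L^{-s-2}\,dL
        =\frac{\zeta(s)}{s(s+1)\zeta(s+1)}-\frac3{\pi^2(s-1)} .
\end{equation}

The right-hand side is holomorphic at every real $s>-1$. Indeed, the poles at $s=1$ cancel, and $s\,\zeta(s+1)$ is holomorphic and nonzero at every such $s$. On the other hand, let $\rho$ be a zero of $\zeta$ with $0<\operatorname{Re}\rho<1$. Then $\rho-1$ is nonreal and has negative real part, so $\zeta(\rho-1)\ne0$. The right-hand side therefore has a pole at $s=\rho-1$.

Suppose that $E(L)\ge0$ for all large $L$, or that $E(L)\le0$ for all large $L$. Landau's theorem \cite[Lemma~15.1]{MV} says that the integral in \eqref{eq:mellin} is then holomorphic to the right of its abscissa of convergence, and is singular at that abscissa if it is finite. The abscissa must thus be at most $-1$. This contradicts the presence of the pole at $\rho-1$.
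\end{proof}

\begin{remark}
Propositions~\ref{prop:construction} and~\ref{prop:oscillation} together show, with no numerical input, that $\liminf I(n,m)/(nm)^{2/3}>c_0$ in the range \eqref{eq:range}. We do not know the exact value of $A_*$, or whether convex lattice sets are asymptotically optimal among all point sets.
\end{remark}

\end{document}
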